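\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}

\title{Distribution of every ordered eigenvalue for real Wishart matrices with arbitrary covariance and for Gaussian matrices with arbitrary mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the exact distribution of each ordered eigenvalue of a real $p$-variate Wishart matrix with arbitrary covariance. All these distributions are read from one determinant of order $p+1$, whose entries are computed recursively from one-dimensional integrals. Formulas of the same type are proved for the ratio of two Wishart matrices with unequal covariances, and for the Gaussian Orthogonal Ensemble (GOE) with an arbitrary mean.
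\end{abstract}

\section{Introduction}

Tests and estimators in principal component analysis are built on the ordered eigenvalues of a Wishart matrix. Their law under identity covariance gives significance levels, whereas power calculations need a general covariance $\Sigma$ \cite{Mui}. For complex matrices, determinantal formulas cover both situations \cite{ZCW}.

For real matrices with $\Sigma=I$, and for the centered GOE, Chiani \cite{Chi} wrote the cumulative distribution function (CDF) of the largest eigenvalue as a Pfaffian with recursively computable entries. He later treated Roy's largest root under the null hypothesis \cite{ChiRoy}. Forrester, Kumar and Shen \cite{FKS} reached all the ordered eigenvalues through a generating function, again for $\Sigma=I$ and the centered GOE. These works apply de Bruijn's identity \cite{deB} to the joint density of the eigenvalues. For general $\Sigma$ that density contains an integral over the orthogonal group, and closed forms for the marginals are listed as an open problem in \cite{JL}.

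The available exact distributions for correlated real matrices, of dimension $p$ and with $n$ degrees of freedom, concern mainly the two extreme eigenvalues. The CDF of the largest is a zonal series \cite[Sec.~9.7]{Mui}. The holonomic gradient method evaluates it through a differential system of rank $2^p$ \cite{HNTT}, and does the same for Roy's statistic \cite{HTT}. For the smallest there are finite formulas when $n-p$ is odd \cite{Kha,WG}. Rank one perturbations lead to contour integrals \cite{Mo,Wang}. Closest to this paper, Wirtz, Kieburg and Guhr expressed the CDF of the largest eigenvalue as an $n$-fold integral \cite{WKG1}, and derived from it a Pfaffian when the spectrum of $\Sigma$ is doubly degenerate \cite{WKG2}. For general $\Sigma$, de Bruijn's identity formally turns their integral into a Pfaffian of order about $n$ with double integrals as entries.

Here we treat every ordered eigenvalue, with no condition on the positive definite matrix $\Sigma$ or on $n$ and $p$. We borrow from \cite{WKG1} the passage to the $n\times n$ Gram matrix and its Fourier transform, from \cite{FKS} the use of the generating function, and from \cite{Chi} the idea of computing entries by recursion. The further ingredients are Shintani's functional equation for symmetric matrices \cite{Shi}, which gives access to the interior eigenvalues, and the classical argument behind Riemann's bilinear relations, which removes the double integrals.

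\medskip\noindent
The new results are:
\begin{itemize}
\item Theorem 1: the distributions of all ordered eigenvalues of a real Wishart matrix with arbitrary covariance, from at most $(p+1)^2$ one-dimensional integrals and $O((n+p)^3)$ operations;
\item Theorem 2: the distributions of all ordered roots of the ratio of two real Wishart matrices, and hence the power of Roy's test for equality of two covariances against every alternative;
\item Theorem 3: the distributions of all ordered eigenvalues of a GOE matrix plus an arbitrary symmetric matrix.
\end{itemize}

We write $n_+(S)$ and $n_-(S)$ for the numbers of positive and negative eigenvalues of a symmetric matrix $S$, and $\Pf$ for the Pfaffian. Complex powers are principal. The \emph{constant term} of an expansion in real powers of $\delta$ and powers of $\log\delta$ is the coefficient of $\delta^0(\log\delta)^0$. The finite part $\mathrm{fp}\!\int$ of an integral is the constant term obtained when the integral is cut off at distance $\delta$ from each finite endpoint.

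\section{Exact distribution of the ordered eigenvalues for finite dimensional real matrices}

\subsection{Wishart matrices with arbitrary covariance}

Let $X$ be a real $p\times n$ matrix with independent $\mathcal N(0,\Sigma)$ columns, where $\Sigma>0$ and $n,p\ge1$. Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $W=XX^T$. Fix $x>0$ and put
\begin{equation}\label{G}
G(\zeta)=\mathbb E\big\{\zeta^{\#\{k:\ \lambda_k>x\}}\big\}.
\end{equation}
Then $F_{\lambda_k}(x)=\Pr\{\lambda_k\le x\}$ is the sum of the coefficients of $\zeta^0,\dots,\zeta^{k-1}$ in $G$.

Let $b_1<\dots<b_d$ be the distinct eigenvalues of $(2\Sigma)^{-1}$, with multiplicities $m_1,\dots,m_d$. Put $p_a=m_1+\dots+m_a$, $p_0=0$, $b_0=0$ and $b_{d+1}=\infty$. Define $w$ on $\mathbb C\setminus[b_1,\infty)$, and the Taylor coefficients $c_l$, by
\begin{equation}\label{w}
w(z)=e^{-xz}\prod_{a=1}^d(1-z/b_a)^{-m_a/2},\qquad \frac1{w(z)}=\sum_{l\ge0}c_lz^l .
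\end{equation}
With $\nu=(n+1)/2$, set for $j=1,\dots,n$ and $t>0$
\[
k_j=j-\nu,\qquad q_j(z)=z^{j-1}\sum_{l=0}^{n-j}c_lz^l,\qquad \phi_j(t)=t^{-\nu}q_j(t)\,|w(t)| .
\]

We use $p+1$ linear functionals $\LL_0,\dots,\LL_p$. Let $[\phi]_{a,\kappa}$ denote the coefficient of $y^{\kappa-1}$ in the expansion of $\phi(b_a+y)$ as $y\downarrow0$.
\begin{itemize}
\item[(i)] For $r=p_a$, $0\le a\le d$, let $\LL_r\phi=(-1)^{\lfloor r/2\rfloor}\,\mathrm{fp}\!\int_{b_a}^{b_{a+1}}\phi(t)\,dt$.
\item[(ii)] For $r=p_a-1$ with $m_a$ even, let $\LL_r\phi=(-1)^{\lfloor r/2\rfloor}\,\pi\,[\phi]_{a,0}$.
\item[(iii)] The remaining indices form the pairs $(r,r+1)$ with $r=p_{a-1}+2l-1$ and $1\le l<m_a/2$. With $\kappa=m_a/2-l$, let $\LL_r\phi=(-1)^{p_a}\kappa^{-1}[\phi]_{a,\kappa}$ and $\LL_{r+1}\phi=[\phi]_{a,-\kappa}$.
\end{itemize}
Let $\RR$ be the set of indices of types (i) and (ii). If $\Sigma$ has simple eigenvalues, only type (i) occurs, and the finite part is needed only at $t=0$.

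Finally, put $\Phi_{r,j}=\LL_r\phi_j$ and define two skew-symmetric matrices indexed by $0,\dots,p$. For $r<r'$,
\begin{equation}\label{C}
C_{r,r'}(\zeta)=\begin{cases}
(\zeta-1)/\pi & r,r'\in\RR,\ r\text{ even},\ r'\text{ odd},\\
\zeta(\zeta-1)/\pi & r,r'\in\RR,\ r\text{ odd},\ r'\text{ even},\\
1-\zeta^2 & (r,r')\text{ a pair of type (iii)},\\
0&\text{otherwise},
\end{cases}
\end{equation}
and
\begin{equation}\label{K}
K_{r,r'}=\sum_{j=1}^n k_j\,\Phi_{r,j}\,\Phi_{r',n+1-j}+\begin{cases}\Phi_{r',\nu}& r=0\text{ and }n\text{ odd},\\0&\text{otherwise}.\end{cases}
\end{equation}

\begin{theorem}\label{th1}
For the real Wishart matrix $W$ with arbitrary covariance $\Sigma>0$,
\begin{equation}\label{main}
G(\zeta)=(-1)^{p(p+1)/2}\Pf\begin{pmatrix}C(\zeta)&I\\-I&-K\end{pmatrix},\qquad G(\zeta)^2=\det\big(I-C(\zeta)K\big).
\end{equation}
In particular, $F_{\lambda_1}(x)=\sqrt{\det(I-C(0)K)}$.

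Furthermore, all of $F_{\lambda_1}(x),\dots,F_{\lambda_p}(x)$ are obtained from at most $(d+1)^2$ one-dimensional integrals by $O((n+p)^3)$ arithmetic operations and evaluations of elementary functions.
\end{theorem}

The proof needs the Fourier transform of $\zeta^{n_+(S)}$. For a Schwartz function $\varphi$ on the real symmetric $n\times n$ matrices, let
\[
\hat\varphi(T)=\int e^{\ii\tr TS}\varphi(S)\,dS,\qquad Z_k(\varphi,s)=\int_{n_+(S)=k}|\det S|^s\varphi(S)\,dS .
\]
By the theorem of Sato and Shintani \cite{SS,Shi}, each $Z_k$ continues meromorphically to $s\in\mathbb C$, and
\[
Z_k(\varphi,s)=\sum_{m=0}^n u_{km}(s)\,Z_m(\hat\varphi,-s-\nu)
\]
with meromorphic coefficients $u_{km}$ that do not depend on $\varphi$. The coefficients are known \cite{Shi,SF}. We rederive them in the factorized form that we need.

\begin{lemma}[Shintani]\label{lem}
Let $\xi=e^{\ii\pi s}$ and
$U_m(\xi)=\prod_{r=1}^m(\zeta+(-1)^r\xi)=(\zeta^2-\xi^2)^{\lfloor m/2\rfloor}(\zeta-\xi)^{m\bmod2}$.
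Let $t_1,\dots,t_n$ denote the eigenvalues of $T$. There is a constant $\rho_n>0$ such that, in the sense of meromorphic continuation,
\[
\int|\det S|^s\zeta^{n_+(S)}\varphi(S)\,dS=\rho_n\prod_{j=1}^n\Gamma\Big(s+\frac{j+1}2\Big)
\int U_{n_+(T)}(\xi)\,U_{n_-(T)}(\xi^{-1})\prod_{j=1}^n(\ii t_j)^{-s-\nu}\,\hat\varphi(T)\,dT .
\]
\end{lemma}

\begin{proof}
By the quoted theorem we may take $s>0$ and $\hat\varphi$ supported close to $\mathrm{diag}(\eta_1,\dots,\eta_n)$, where $\eta_j=\pm1$. Write
\[
S=\begin{pmatrix}y&v^T\\v&S'+vv^T/y\end{pmatrix},\qquad T=\begin{pmatrix}t&\tau^T\\ \tau&T'\end{pmatrix}.
\]
Then $\det S=y\det S'$ and $n_+(S)=1_{y>0}+n_+(S')$. Apply the lemma for $n-1$ in the variable $S'$ (there is nothing to do if $n=1$), and then Parseval's formula in $v$ and in $y$. The Fresnel integral in $v$ gives a positive constant times
\[
|y|^{(n-1)/2}\,|\det T'|^{-1/2}\exp\Big(\ii y\,\tau^TT'^{-1}\tau-\frac{\ii\pi}4\sgn(y)\sum_{l>1}\eta_l\Big).
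\]
The transform in $y$ is therefore taken at $t-\tau^TT'^{-1}\tau=\det T/\det T'$, which is nonzero and has sign $\eta_1$. The half-lines $y>0$ and $y<0$ together give
\[
\Gamma(s+\nu)\Big|\frac{\det T}{\det T'}\Big|^{-s-\nu}e^{-\ii\pi\eta_1(s+r)/2}\big(\zeta+(-1)^r\xi^{\eta_1}\big),\qquad r=\#\{l\ge1:\eta_l=\eta_1\}.
\]
The powers of $|\det T'|$ cancel. The phases collected along the induction multiply to $e^{-\ii\pi(s+\nu)(n_+(T)-n_-(T))/2}$, which is the phase of $\prod_j(\ii t_j)^{-s-\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
We work in the exterior algebra on $e_1,\dots,e_n$, and identify the two-form $u\wedge v$ with the matrix $uv^T-vu^T$. Let $\langle\cdot\rangle$ be the coefficient of $e_1\wedge\dots\wedge e_n$, so that $\langle\exp A\rangle=\Pf A$ for even $n$. For a vector-valued differential $\theta$ on an oriented path, put
\[
\ell=\int\theta,\qquad \omega=\iint_{z<z'}\theta(z)\wedge\theta(z'),
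\]
where $<$ is the order along the path. De Bruijn's identity \cite{deB} then reads
\begin{equation}\label{dB}
\sum_{m\ge0}\ \int_{z_1<\dots<z_m}\theta(z_1)\wedge\dots\wedge\theta(z_m)=(1+\ell)\wedge\exp\omega .
\end{equation}

\medskip\noindent\emph{Step 1: a Pfaffian depending on $s$.}
The matrix $S=X^TX-xI_n$ is almost surely nonsingular, and $G(\zeta)=\mathbb E\,\zeta^{n_+(S)}$. We may take $\Sigma$ diagonal. The rows of $X$ are then independent and isotropic, so
\begin{equation}\label{chf}
\mathbb E\,e^{\ii\tr TS}=\prod_{j=1}^n w(\ii t_j).
\end{equation}
Let $S_\epsilon$ be the sum of $S$ and an independent Gaussian matrix with characteristic function $e^{-\epsilon\tr T^2}$. It has a Schwartz density, it satisfies \eqref{chf} with $w(z)e^{\epsilon z^2}$ in place of $w(z)$, and $\mathbb E\,\zeta^{n_+(S_\epsilon)}\to G(\zeta)$ as $\epsilon\downarrow0$. Until this limit is taken, $w$, $c_l$ and $q_j$ refer to the modified function.

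Put
\[
\theta=z^{-\nu}w(z)\sum_{j=1}^nq_j(z)\,e_j\,dz .
\]
Let $\ell_\pm$ and $\omega_\pm$ be the single and double integrals of $z^{-s}\theta$ along the ray from $0$ to $\pm\ii\infty$. They converge absolutely when $\mathrm{Re}\,s<1-\nu$.

For such $s$, pass to the ordered eigenvalues of $T$ on the right side of Lemma \ref{lem}. The Jacobian is a constant times the Vandermonde determinant. This is a constant times $\det[q_j(\ii t_l)]$, because the $q_j$ are unitriangular combinations of $1,z,\dots,z^{n-1}$. Now apply \eqref{dB} separately to the negative and to the positive $t_l$, noting that reversal of a path changes the signs of $\ell$ and $\omega$. After continuation in $s$,
\begin{equation}\label{pre}
\mathbb E\big\{|\det S_\epsilon|^s\zeta^{n_+(S_\epsilon)}\big\}=c(s)\Big\langle\big(1-(\zeta-\xi^{-1})\ell_-\big)\wedge\big(1+(\zeta-\xi)\ell_+\big)\wedge\exp E\Big\rangle,
\end{equation}
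where
\[
E=(\zeta^2-\xi^2)\,\omega_+-(\zeta^2-\xi^{-2})\,\omega_- .
\]
The factor $c(s)$ is regular at $s=0$ and does not depend on $\zeta$.

\medskip\noindent\emph{Step 2: the value at $s=0$.}
For $|z|<b_1$ expand $\theta=\sum_k\theta_kz^{k-1}dz$, with $k=k_1,k_1+1,\dots$. Since $q_jw=z^{j-1}+O(z^n)$, we have $\theta_{k_j}=e_j$ for $j=1,\dots,n$. Define
\[
J=\sum_{k>0}\frac{\theta_k\wedge\theta_{-k}}k=\sum_{j>\nu}\frac{e_j\wedge e_{n+1-j}}{k_j},\qquad
R=\theta_0=\begin{cases}e_\nu&n\text{ odd},\\0&n\text{ even}.\end{cases}
\]
Split either ray at a point $z_0$ with $0<|z_0|<b_1$. The integrals $\ell^{\rm out}$, $\omega^{\rm out}$ over the outer part are entire in $s$. Those over the inner part are
\[
\ell^{\rm in}=\sum_k\frac{z_0^{k-s}}{k-s}\,\theta_k,\qquad
\omega^{\rm in}=\sum_{k,l}\frac{z_0^{k+l-2s}}{(k-s)(k+l-2s)}\,\theta_k\wedge\theta_l .
\]
We have $\ell=\ell^{\rm in}+\ell^{\rm out}$ and $\omega=\omega^{\rm in}+\ell^{\rm in}\wedge\ell^{\rm out}+\omega^{\rm out}$. There is no double pole at $s=0$, because $\theta_0\wedge\theta_0=0$. Collecting the terms with $k=0$ or $k+l=0$, we find
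\begin{equation}\label{poles}
\ell_\pm=-\frac Rs+\ell_\pm^0+O(s),\qquad \omega_\pm=-\frac{J+R\wedge\ell^0_\pm}s+O(1),
\end{equation}
where
\begin{equation}\label{l0}
\ell_\pm^0=R\log z_0+\sum_{k\ne0}\frac{z_0^k}k\,\theta_k+\int_{z_0}^{\pm\ii\infty}\theta .
\end{equation}
The last expression does not depend on $z_0$, so we may move $z_0$ to $b_1/2$. Put $M=\ell_+^0+\ell_-^0$.

Let $\mathcal C$ be the upward vertical line through $b_1/2$, and let $\Lambda$ and $\Omega$ be the single and double integrals of $z^{-s}\theta$ along it. They are entire in $s$. Cauchy's theorem gives, first for $\mathrm{Re}\,s<1-\nu$ and then by continuation,
\[
\Lambda=\ell_+-\ell_-,\qquad \Omega=\omega_+-\omega_--\ell_-\wedge\ell_+ .
\]
Hence $E=(\zeta^2-1)(\Omega+\ell_-\wedge\ell_+)+Y$, where by \eqref{poles}
\[
Y=(1-\xi^2)\,\omega_+-(1-\xi^{-2})\,\omega_-\ \longrightarrow\ 4\pi\ii J+2\pi\ii\,R\wedge M\qquad(s\to0).
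\]
With $\Lambda$ and $\Omega$ taken at $s=0$, define
\begin{equation}\label{A}
A=J+\frac{(\zeta^2-1)\,\Omega-(\zeta-1)\,\Lambda\wedge M}{4\pi\ii}.
\end{equation}

Let $n$ be even. Only the even part of the prefactor in \eqref{pre} contributes, and it equals $\exp(-(\zeta-\xi)(\zeta-\xi^{-1})\,\ell_-\wedge\ell_+)$. The $\ell_\pm$ are regular at $s=0$, where $\Lambda\wedge M=-2\,\ell_-\wedge\ell_+$. Since $(\zeta^2-1)-(\zeta-1)^2=2(\zeta-1)$, the bracket in \eqref{pre} tends to $\langle\exp(4\pi\ii A)\rangle$.

Let $n$ be odd. Only the odd part of the prefactor contributes, and it equals
\[
\chi_s=(\zeta-\xi)\ell_+-(\zeta-\xi^{-1})\ell_-\ \longrightarrow\ \chi=2\pi\ii R+(\zeta-1)\Lambda .
\]
As $\chi_s\wedge\ell_-\wedge\ell_+=0$, we can delete $\ell_-\wedge\ell_+$ from $E$ before letting $s\to0$. Afterwards we can subtract $\chi\wedge M$ from the exponent. So the bracket tends to $\langle\chi\wedge\exp(4\pi\ii A)\rangle$.

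Next bend the two halves of $\mathcal C$, and the paths in \eqref{l0}, into the rays leaving $b_1/2$ at angles $\pm\pi/3$. On these rays $e^{\epsilon z^2}$ is bounded uniformly in $\epsilon\le1$, and $e^{-xz}$ decays exponentially. By dominated convergence, $\Lambda$, $\Omega$ and $M$ tend to their values for $\epsilon=0$. The factor $c(0)$ is fixed by setting $\zeta=1$, and $J$ and $R$ do not depend on $\epsilon$. Therefore, with the original $w$ from now on,
\begin{equation}\label{Gn}
G(\zeta)=\frac{\langle\exp A\rangle}{\langle\exp J\rangle}\quad(n\text{ even}),\qquad
G(\zeta)=\frac{\big\langle\big(R+\frac{\zeta-1}{2\pi\ii}\Lambda\big)\wedge\exp A\big\rangle}{\langle R\wedge\exp J\rangle}\quad(n\text{ odd}).
\end{equation}

\medskip\noindent\emph{Step 3: removal of the double integrals.}
Fold the two rays onto the upper and lower sides of the real axis, avoiding each $b_a$, $1\le a\le d$, by semicircles of radius $\delta$. The totals do not depend on $\delta$, so each piece may be replaced by its constant term.

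On $(b_a,b_{a+1})$ the boundary values of $\theta$ from above and below are $\theta^\pm=\ii^{\pm p_a}\sum_j\phi_j(t)e_j\,dt$. Near $b_a$, with $y=z-b_a$ and $\pm\mathrm{Im}\,y>0$,
\[
\theta=\ii^{\pm p_a}\sum_\kappa\gamma_{a,\kappa}\,y^{\kappa-1}dy,\qquad \gamma_{a,\kappa}=\sum_j[\phi_j]_{a,\kappa}\,e_j ,
\]
where $\kappa=1-m_a/2,\,2-m_a/2,\dots$. Put $v_r=\sum_j\Phi_{r,j}e_j$. For $r\in\RR$, put $u_r=v_r$ if $r$ is even and $u_r=\ii v_r$ if $r$ is odd. Sums involving the $u_r$ run over $\RR$.

Give the segment between $b_a$ and $b_{a+1}$ the label $r=p_a$. If $m_a$ is even, give the semicircle at $b_a$ the label $r=p_a-1$. Traversed from left to right, piece $r$ contributes $u_r$ to $\int\theta$ on the upper side and $(-1)^ru_r$ on the lower side. Semicircles with $m_a$ odd contribute nothing. Thus $\ell^0_\pm=\sum_r(\pm1)^ru_r$, and
\begin{equation}\label{LM}
\Lambda=2\sum_{r\text{ odd}}u_r,\qquad M=2\sum_{r\text{ even}}u_r .
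\end{equation}

We have $\Omega=\int_{\mathcal C}F\wedge\theta$, where $F$ is the primitive of $\theta$ that vanishes at the start of $\mathcal C$. The contour now arrives from $+\infty$ on the lower side, turns at $b_1-\delta$, and returns on the upper side. At the left end of piece $r\ge1$, the constant terms of $F^+$ and $F^-$ are
\begin{equation}\label{F}
\Lambda-\sum_{r'\ge r}u_{r'}\qquad\text{and}\qquad-\sum_{r'\ge r}(-1)^{r'}u_{r'} .
\end{equation}
On segment $r$ we have $\theta^-=(-1)^r\theta^+$, so $F^+-(-1)^rF^-$ is constant there. By \eqref{F} its value is
\begin{equation}\label{D}
D_r=\Lambda-2\sum_{r'>r,\ r'-r\text{ odd}}u_{r'} .
\end{equation}
The two sides of the segment therefore contribute $D_r\wedge u_r$ to $\Omega$.

On the upper and lower semicircles at $b_a$,
\[
F=F_a^\pm+\ii^{\pm p_a}\Big(\gamma_{a,0}\log y+\sum_{\kappa\ne0}\gamma_{a,\kappa}\frac{y^\kappa}\kappa\Big),
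\]
where $F_a^\pm$ are the vectors \eqref{F} for $r=p_a$, and $\gamma_{a,0}=0$ if $m_a$ is odd. Since $\gamma_{a,0}\wedge\gamma_{a,0}=0$, only the multiple of $dy/y$ in $F\wedge\theta$ yields a constant term. Along $\mathcal C$, each semicircle has $\int dy/y=-\ii\pi$. The two together contribute
\[
\big(F_a^++(-1)^{p_a}F_a^-\big)\wedge\big(\ii^{p_a-1}\pi\gamma_{a,0}\big)-4\pi\ii\,(-1)^{p_a}\sum_{\kappa>0}\frac{\gamma_{a,\kappa}\wedge\gamma_{a,-\kappa}}\kappa .
\]
For even $m_a$ the first term is $D_r\wedge u_r$ with $r=p_a-1$ and $D_r$ as in \eqref{D}. The second term is $-4\pi\ii\sum v_r\wedge v_{r+1}$, summed over the pairs of type (iii) at $b_a$.

By \eqref{LM}, $D_r=2\sum_{r'<r,\ r'\text{ odd}}u_{r'}$ for even $r$. Also $\sum_{r\text{ odd}}\Lambda\wedge u_r=\frac12\Lambda\wedge\Lambda=0$. Adding all the pieces gives
\begin{equation}\label{Om}
\Omega=4\sum_{\substack{r<r'\\ r\text{ odd},\ r'\text{ even}}}u_r\wedge u_{r'}-4\pi\ii\sum_{\text{pairs (iii)}}v_r\wedge v_{r+1}.
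\end{equation}

\medskip\noindent\emph{Step 4: reduction to order $p+1$.}
Substitution of \eqref{LM} and \eqref{Om} in \eqref{A} yields
\[
A=J+\sum_{r<r'}C_{r,r'}\,v_r\wedge v_{r'}=J+\Phi^TC\Phi .
\]
For odd $n$ adjoin a generator $e_0$, replace $J$ by $J+e_0\wedge e_\nu$, and replace $v_0$ by $v_0+e_0$, so that $\Phi$ gains a column. By \eqref{C} and \eqref{LM}, this adds $e_0\wedge(R+\frac{\zeta-1}{2\pi\ii}\Lambda)$ to $A$. For either parity, \eqref{Gn} becomes
\[
G(\zeta)=\Pf(J+\Phi^TC\Phi)/\Pf J .
\]
The nonzero entries of $-J^{-1}$ are $k_j$ at $(j,n+1-j)$ and, for odd $n$, $1$ at $(0,\nu)$ and $-1$ at $(\nu,0)$. Hence $K=-\Phi J^{-1}\Phi^T$, and
\[
G^2=\det(I+J^{-1}\Phi^TC\Phi)=\det(I-CK).
\]
The signed Pfaffian in \eqref{main} is a polynomial in $\zeta$ with the same square. It equals $1$ at $\zeta=1$, where $C=0$, so it coincides with $G$.

\medskip\noindent\emph{Step 5: recursions.}
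Logarithmic differentiation of \eqref{w} gives
\begin{equation}\label{rc}
c_0=1,\qquad (l+1)c_{l+1}=xc_l-\frac12\sum_{h=0}^lc_{l-h}\sum_{a=1}^dm_ab_a^{-h-1}.
\end{equation}
In terms of the moments $\mu_{r,j}=\LL_r[t^{k_j-1}|w(t)|]$,
\begin{equation}\label{rP}
\Phi_{r,j}=\sum_{l=0}^{n-j}c_l\,\mu_{r,j+l}.
\end{equation}
Let $Q(t)=\prod_{a=1}^d(t-b_a)$. The derivative of $t^{k_j}Q|w|$ is $t^{k_j-1}|w|$ times the polynomial
\[
(k_j-xt)Q(t)+t\sum_{a=1}^d\Big(1-\frac{m_a}2\Big)\frac{Q(t)}{t-b_a}=-xt^{d+1}+\sum_{l=0}^dP_{j,l}\,t^l ,
\]
which defines the $P_{j,l}$. So, for $r=p_a$,
\begin{equation}\label{rm}
x\,\mu_{r,j+d+1}=\sum_{l=0}^dP_{j,l}\,\mu_{r,j+l}-(-1)^{\lfloor r/2\rfloor}B_{a,j},
\end{equation}
where $B_{a,j}$ is the constant term of $\big[t^{k_j}Q|w|\big]_{b_a+\delta}^{b_{a+1}-\delta}$. Only the integrals $\mu_{p_a,j}$ with $j\le d+1$ are therefore needed.

The $B_{a,j}$ and the moments of types (ii) and (iii) come from Taylor coefficients of products of powers and an exponential, of order at most $n$ at $0$ and at most $m_a$ at $b_a$. They follow from recursions like \eqref{rc}, and raising $j$ by one multiplies the series by $t$. These coefficients, \eqref{rc}--\eqref{rm} and \eqref{K} together cost $O(n^2p+np^2+p^3)$ operations.

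Lastly, write $y=\zeta-1$ and $C=yC_1+y^2C_2$. Then
\begin{equation}\label{lin}
G^2=\det\left(I-y\begin{pmatrix}C_1K&C_2K\\I&0\end{pmatrix}\right).
\end{equation}
This reversed characteristic polynomial costs $O(p^3)$ operations, and its square root with constant term $1$ in $y$ costs $O(p^2)$.
\end{proof}

The procedure is collected below.

\medskip\noindent\textbf{Algorithm 1.} CDFs of the ordered eigenvalues of a real Wishart matrix.\\
\emph{Input:} $n$, $x$, and the $b_a$, $m_a$. \emph{Output:} $F_{\lambda_1}(x),\dots,F_{\lambda_p}(x)$.
\begin{enumerate}
\item Evaluate the integrals $\mu_{p_a,j}$ for $0\le a\le d$ and $1\le j\le\min(n,d+1)$.
\item Obtain the other moments from \eqref{rm} and the Taylor expansions at the $b_a$.
\item Form $c_l$, $\Phi$ and $K$ by \eqref{rc}, \eqref{rP} and \eqref{K}.
\item Extract $G$ from \eqref{lin}, expand it in $\zeta$, and return the partial sums of its coefficients.
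\end{enumerate}

For $n$ comparable to $p$ the count is cubic, as it is in \cite{Chi} for the largest eigenvalue with $\Sigma=I$. One-dimensional integrals take the place of the incomplete gamma functions used there. This is to be expected, since for $n=1$ the problem is already that of a general positive quadratic form in normal variables. The count refers to exact arithmetic; we do not analyze rounding errors.

\medskip
The smallest eigenvalue has a particularly short formula, valid for both parities of $n-p$.

\begin{corollary}
Let $n\ge p$ and let $\Sigma$ have simple eigenvalues. Then
\[
\Pr\{\lambda_p>x\}=\pi^{-\lceil p/2\rceil}\Pf[K_{r,r'}],
\]
where $r,r'$ run over $1,\dots,p$ for even $p$, and over $0,\dots,p$ for odd $p$.
\end{corollary}

\begin{proof}
The expansion of the block Pfaffian in \eqref{main} is
\begin{equation}\label{minor}
G(\zeta)=\sum_{\mathcal I}\Pf(C_{\mathcal I})\Pf(K_{\mathcal I}),
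\end{equation}
over the principal submatrices of even order, the empty one giving $1$. View $C$ as a two-form on generators $f_0,\dots,f_p$, so that the $\Pf(C_{\mathcal I})$ are the coefficients of $\exp C$. With $h=\lfloor p/2\rfloor$, we have $\pi C=(\zeta^2-1)\alpha+(\zeta-1)\beta$, where
\[
\alpha=\sum_{l=1}^h(f_1+f_3+\dots+f_{2l-1})\wedge f_{2l},\qquad \beta=\Big(\sum_{r\text{ even}}f_r\Big)\wedge\Big(\sum_{r\text{ odd}}f_r\Big).
\]
Here $\beta\wedge\beta=0$, $\alpha^{h+1}=0$ and $\alpha^h/h!=f_1\wedge\dots\wedge f_{2h}$. The form $\beta\wedge\alpha^h/h!$ vanishes for even $p$ and equals $f_0\wedge\dots\wedge f_p$ for odd $p$. Taking the coefficient of $\zeta^p$ gives the claim.
\end{proof}

\subsection{Ratios of Wishart matrices and the GOE with arbitrary mean}

Let $W_1$ and $W_2$ be independent real $p$-variate Wishart matrices, with $n\ge1$ and $n'\ge p$ degrees of freedom and positive definite covariances $\Sigma_1$ and $\Sigma_2$. Roy's test of $\Sigma_1=\Sigma_2$ rejects when the largest eigenvalue of $W_2^{-1}W_1$ exceeds a threshold $x>0$.

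\begin{theorem}
Let $G$ be the generating function \eqref{G} for the eigenvalues of $W_2^{-1}W_1$. Then \eqref{main} holds when the $b_a$ are the distinct eigenvalues of $\frac12\Sigma_2\Sigma_1^{-1}$, with multiplicities $m_a$, and the factor $e^{-xz}$ in \eqref{w} is replaced by $(1+2xz)^{-(n+n'-p)/2}$. In particular, the power of Roy's test is $1-\sqrt{\det(I-C(0)K)}$.
\end{theorem}

\begin{proof}
By congruence assume $\Sigma_2=I$, and write $W_1=XX^T$. Let $V$ be an independent $n$-variate Wishart matrix with identity covariance and $n+n'-p$ degrees of freedom. Put $h=\min(n,p)$. The leading $h\times h$ blocks of $W_2^{-1}$ and of $V^{-1}$ are both inverses of standard Wishart matrices with $n'-p+h$ degrees of freedom \cite[Thm.~3.2.10]{Mui}. Condition on $X$ and use its singular value decomposition. By orthogonal invariance, the nonzero eigenvalues of $W_2^{-1}XX^T$ and of $V^{-1}X^TX$ have the same law.

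Hence $G(\zeta)=\mathbb E\,\zeta^{n_+(S)}$ with $S=X^TX-xV$. This matrix is almost surely nonsingular and satisfies \eqref{chf} with the new $w$. The new factor is analytic for $\mathrm{Re}\,z>-1/(2x)$ and positive on $(0,\infty)$. Moreover, $\theta=O(|z|^{-(n'+3)/2})\,dz$ at infinity in the right half-plane, which justifies the limit $\epsilon\downarrow0$ and the folding of the rays. Steps 1--4 therefore apply, with the expansion at the origin restricted to $|z|<\min(b_1,1/(2x))$, and with half of this radius in place of $b_1/2$.
\end{proof}

Now let $H$ be a $p\times p$ GOE matrix, with variance $1$ on the diagonal and $1/2$ off it. Let $\Theta$ be any real symmetric matrix, and let $x\in\mathbb R$. Denote by $b_1<\dots<b_d$ the distinct eigenvalues of $xI-\Theta$, with multiplicities $m_a$. Define $\LL_r$ and $C$ as before, except that $b_0=-\infty$. For nonreal $z$ put
\begin{equation}\label{h}
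g(z)=e^{-z^2/2}\prod_{a=1}^d(b_a-z)^{-m_a/2},\qquad
h_r(z)=\frac1{g(z)}\,\LL_r\Big[\frac{|g(t)|}{t-z}\Big]-\ii\pi\,1_{r=0}\,\sgn(\mathrm{Im}\,z).
\end{equation}

\begin{theorem}
Let $G$ be the generating function \eqref{G} for the eigenvalues of $H+\Theta$, and let $c<b_1$. Then \eqref{main} holds with the skew-symmetric matrix $K$ given by
\begin{equation}\label{KG}
K_{r,r'}=\frac1{2\pi\ii}\int_{c-\ii\infty}^{c+\ii\infty}h_r(z)\,h'_{r'}(z)\,dz,\qquad0\le r<r'\le p .
\end{equation}
\end{theorem}

\begin{proof}
We first rewrite \eqref{K} in the setting of Theorem \ref{th1}, for even $n$. Define $h_r$ by the second formula in \eqref{h}, with $g(z)=z^{(n-1)/2}w(z)$. For $|z|<b_1$ we claim that
\begin{equation}\label{ser}
g(z)h_r(z)=\sum_{l\ge0}z^l\,\LL_r\big[t^{-l-1}|g(t)|\big].
\end{equation}
For $r\ge1$ this is the geometric series. For $r=0$, split the integral at a point $\rho$ with $|z|<\rho<b_1$. On $(\rho,b_1)$ use the geometric series again. On $(0,\rho)$ expand $g$ in positive half-integer powers $t^\alpha$ and use
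\[
\int_0^\rho\frac{t^\alpha\,dt}{t-z}=\ii\pi\sgn(\mathrm{Im}\,z)\,z^\alpha+\sum_{l\ge0}\frac{\rho^{\alpha-l}}{\alpha-l}\,z^l ,
\]
which is the residue theorem in the disc $|t|<\rho$ slit along $[0,\rho]$. This proves \eqref{ser}.

Dividing \eqref{ser} by $g(z)$ gives $h_r(z)=\sum_{j=1}^n\Phi_{r,j}z^{-k_j}+O(z^\nu)$, a series in half-integer powers. So $h_rh'_{r'}$ is meromorphic in $|z|<b_1$, and its residue at $0$ is the sum in \eqref{K}. That is,
\begin{equation}\label{res}
K_{r,r'}=\frac1{2\pi\ii}\oint h_r(z)\,h'_{r'}(z)\,dz
\end{equation}
over any circle centered at $0$ of radius less than $b_1$.

We return to the $b_a$ of the present theorem. Let $n=2L^2\to\infty$ through even integers, and apply Theorem \ref{th1} with threshold $L$ and $(2\Sigma)^{-1}=(L+x)I-\Theta$. Let $W_0$ be a Wishart matrix with identity covariance. By congruence, the number of eigenvalues of $W$ above $L$ has the law of
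\[
n_+\big((W_0-nI)/(2L)+\Theta-xI\big).
\]
The matrix $(W_0-nI)/(2L)$ converges in law to $H$, and $H+\Theta-xI$ is almost surely nonsingular. Hence the generating functions converge to $G$. Since $C$ does not depend on $L$, it remains to show that \eqref{res} tends to \eqref{KG}.

Translate $t$ and $z$ by $L$. Up to a positive constant, which does not affect $h_r$, the function $g$ of the Wishart problem becomes
\[
g_L(z)=(1+z/L)^{L^2-1/2}e^{-Lz}\prod_a(b_a-z)^{-m_a/2}.
\]
In \eqref{res} take the circle $z=(L+c)e^{\ii y/L}-L$, $|y|\le\pi L$. For fixed $y$ this point tends to $c+\ii y$.

The factor $(1+z/L)^{L^2-1/2}e^{-Lz}$ tends to $e^{-z^2/2}$ locally uniformly. For $L\ge1$ and real $z=t$, it is at most $(1+t)e^{-t}$ if $t\ge0$, and at most $e^{1/2-t^2/4}$ if $-L<t<0$. Consequently $\LL_r[|g_L(t)|/(t-z)]$ and its $z$-derivative converge for $y\ne0$, and they are bounded on the circles uniformly in $L$. For $r=0$ and $z$ near $c$, the bound follows by pushing the $t$-path near $c$ into the half-plane that does not contain $z$.

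On the circles, for large $L$, we also have $g_L'/g_L=O(1+|y|)$ and
\[
|g_L(z)|^{-1}=O\big((1+|y|)^{p/2}e^{-L(L+c)(1-\cos(y/L))}\big)=O\big(e^{-y^2/10}\big).
\]
Thus $h_r$ is bounded, and $h'_{r'}$ has a uniform Gaussian bound because $r'\ge1$. Dominated convergence gives \eqref{KG}.
\end{proof}

\subsection{Explicit distributions in small dimension}

When all $m_a=1$, expanding \eqref{minor} gives the same short expressions in each of the three models. For $p=2$,
\[
F_{\lambda_1}(x)=1-\frac{K_{0,1}}\pi,\qquad F_{\lambda_2}(x)=1-\frac{K_{1,2}}\pi .
\]
For $p=3$,
\[
F_{\lambda_1}(x)=1-\frac{K_{0,1}+K_{0,3}+K_{2,3}}\pi+\frac{\Pf K}{\pi^2},\qquad
F_{\lambda_2}(x)=1-\frac{K_{1,2}}\pi,\qquad F_{\lambda_3}(x)=1-\frac{\Pf K}{\pi^2}.
\]

For Wishart matrices with $\Sigma=I$ the formulas can be compared with known ones. If $p=2$ then $\RR=\{0,1,2\}$, so the expressions above for $p=2$ still apply, with $\LL_1$ of type (ii). For $n=2$ they give
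\[
F_{\lambda_1}(x)=1+\frac{e^{-x/2}}2\,\mathrm{fp}\!\int_0^1t^{-3/2}e^{-xt/2}dt=1-e^{-x}-\sqrt{\frac{\pi x}2}\,e^{-x/2}\,\mathrm{erf}\sqrt{\frac x2}.
\]
This is the $2\times2$ example of \cite{Chi}, up to the overall sign printed there. For $n=3$ they give
\[
F_{\lambda_1}(x)=1-e^{-x}-xe^{-x/2},\qquad F_{\lambda_2}(x)=1-e^{-x},
\]
in agreement with direct integration of the joint density, which is proportional to $(\lambda_1-\lambda_2)e^{-(\lambda_1+\lambda_2)/2}$.

\end{document}
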